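\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\Bun}{\mathbf{Bun}}
\newcommand{\Hig}{\mathbf{Higgs}}
\newcommand{\Fl}{\mathbf{Fl}}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\mathfrak t}
\newcommand{\bg}{\mathfrak b}
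\newcommand{\lv}{\mathfrak l}
\newcommand{\II}{\mathfrak I}
\newcommand{\Zc}{\mathscr Z}
\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Morphisms between moduli spaces of principal bundles]{Morphisms between moduli spaces of principal bundles over smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G,H$ be almost-simple groups and $C,C'$ smooth projective curves of genera $g,g'\geq2$, in characteristic zero. We classify all morphisms from a component of the moduli space of semistable $G$-bundles on $C$ to a component of the moduli space of semistable $H$-bundles on $C'$, provided that $(g-1)\dim G\geq(g'-1)p(H)+2$. Here $p(H)$ is the largest dimension of a proper subgroup of $H$, so the target may have larger dimension than the source. Every non-constant morphism comes from an isomorphism of the curves, an isogeny of the groups and a central twist. This extends Fringuelli's description of the automorphisms. The main step is to show that subvarieties of small positive codimension carry no symmetric vector fields.
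\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a connected smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic zero, and let $G$ be an almost-simple group. The semistable $G$-bundles of type $\delta\in\pi_1(G)$ have a moduli space $\Mb^\delta_G(C)$, which is a normal projective variety of dimension $(g-1)\dim G$. For $g\geq4$, Fringuelli \cite[Theorem A]{Fr} proved that all its automorphisms come from the curve and the group. We show that this rigidity depends neither on invertibility nor on surjectivity. It holds for arbitrary non-constant morphisms to a second moduli space, whose dimension may exceed that of the first by an amount proportional to the genus.

Let $C'$ be a second curve, of genus $g'\geq2$, let $H$ be a second almost-simple group and let $\epsilon\in\pi_1(H)$. A morphism $\Mb^\delta_G(C)\to\Mb^\epsilon_H(C')$ can be built from the following data.
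\begin{enumerate}[(a)]
\item An isomorphism $\sigma:C'\to C$, which acts by pull-back.
\item An isogeny $\rho:G\to H$ with $\pi_1(\rho)(\delta)=\epsilon$, taken up to conjugation, which acts by $E\mapsto\rho(E):=E\times^{\rho,G}H$.
\item A class $Z\in H^1(C',\Zc(H))$, where $\Zc(H)$ is the center, which acts by twisting.
\end{enumerate}
We call the morphism $E\mapsto\rho(\sigma^*E)\otimes Z$ \emph{tautological}. Let $p(H)$ be the largest dimension of a proper parabolic subgroup of $H$. No proper closed subgroup has larger dimension (Lemma \ref{L:sub}).

\begin{theoremalpha}\label{T:A}
Assume that
\begin{equation}\tag{$*$}\label{E:star}
(g-1)\dim G\ \geq\ (g'-1)\,p(H)+2 .
\end{equation}
Then every non-constant morphism $f:\Mb^\delta_G(C)\to\Mb^\epsilon_H(C')$ has the form
$$f(E)=\rho(\sigma^*E)\otimes Z$$
for a unique triple $(\sigma,\rho,Z)$ as in (a), (b), (c).
\end{theoremalpha}

Put $m(H):=\dim H-p(H)$. Condition \eqref{E:star} says that the dimension of the target exceeds that of the source by at most $(g'-1)m(H)-2$. The values of $m(H)$ are as follows.
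$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
\text{type}&A_r&B_r,\,C_r\ (r\geq2)&D_r\ (r\geq4)&G_2&F_4&E_6&E_7&E_8\\ \hline
m(H)&r&2r-1&2r-2&5&15&16&27&57\\ \hline
\end{array}
$$

\begin{coralpha}\label{C:B}
\begin{enumerate}[(i)]
\item If \eqref{E:star} holds and the target has larger dimension than the source, then every morphism $\Mb^\delta_G(C)\to\Mb^\epsilon_H(C')$ is constant.
\item Unless $H$ has type $A_1$ and $g'=2$, every surjective morphism $\Mb^\delta_G(C)\to\Mb^\epsilon_H(C')$ is tautological.
\item Unless $G$ has type $A_1$ and $g=2$, every non-constant endomorphism of $\Mb_G^\delta(C)$ is an automorphism, and
$$\Aut(\Mb^\delta_G(C))=\Aut(\M^\delta_G(C))=H^1(C,\Zc(G))\rtimes\big(\Out(G,\delta)\times\Aut(C)\big).$$
Here $\M^\delta_G(C)$ is the locus of stable bundles with automorphism group $\Zc(G)$, and $\Out(G,\delta)$ is the stabilizer of $\delta$ in $\Out(G)$.
\end{enumerate}
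\end{coralpha}

For instance, if $G=H=\op{SL}_2$, all morphisms are constant when $g<g'\leq\frac32(g-1)$. The formula in (iii), for $g\geq4$, is Fringuelli's theorem.

Non-surjective morphisms are excluded by a statement in which the source need not be a moduli space. A \emph{symmetric vector field} on a normal variety is a section, over the smooth locus, of a positive symmetric power of the tangent bundle.

\begin{theoremalpha}[= Theorem \ref{T:gap}]\label{T:C}
Let $X$ be a normal projective variety with a non-zero symmetric vector field, and assume that $\dim X\geq(g'-1)p(H)+2$. Then every finite morphism $X\to\Mb^\epsilon_H(C')$ is surjective and is \'etale over $\M^\epsilon_H(C')$. If $H$ is simply-connected, it is an isomorphism.
\end{theoremalpha}

This applies also to the moduli spaces $\mathcal{SU}_C(r,L)$ of semistable vector bundles of rank $r\geq2$ and determinant $L$, of any degree.

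\begin{coralpha}\label{C:D}
If $(r^2-1)(g-1)\geq r'(r'-1)(g'-1)+2$, then every non-constant morphism $\mathcal{SU}_C(r,L)\to\mathcal{SU}_{C'}(r',L')$ is an isomorphism.
\end{coralpha}

The automorphisms of $\mathcal{SU}_C(r,L)$ were determined by Kouvidakis and Pantev \cite{KP}, and other proofs are in \cite{HR} and \cite{BGM1}. Symplectic bundles were treated in \cite{BGM2}, and the groups $F_4$ and $E_6$ in \cite{Sa}, before the uniform result of \cite{Fr}. Biswas and Hoffmann \cite{BH} proved the Torelli theorem for non-abelian reductive groups in genus at least three. Versions for stacks and for products are in \cite{ABGM} and \cite{BDP}. Beyond isomorphisms, the closest result is that of Hwang and Ramanan \cite[Theorem 5.6]{HR}: a surjective morphism between moduli spaces of stable vector bundles with fixed determinant, of the same rank and degree and over curves of the same genus $g\geq4$, is an isomorphism. In all these works the source and the target have the same dimension. The main point of the present paper is to remove that assumption.

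The proof has two parts. For Theorem \ref{T:C}, we view the symmetric vector field as a function on the pull-back to $X$ of the cotangent bundle of the target. A cohomological argument shows that this pull-back meets the general Hitchin fiber. By a codimension estimate and Hartogs' theorem, the function is algebraic over the Hitchin base. This use of Hartogs' theorem, for the whole cotangent bundle, goes back to \cite{Hi} and \cite{BNR}. The Hamiltonian flow of the function is then linear on the Hitchin fibers. It also preserves the part of the cotangent bundle which lies over the image of $X$, or over a branch divisor. Since the very general Hitchin fiber is a simple abelian variety, the image is everything and there is no branch divisor.

In the second part we identify a morphism $f$ which is \'etale in codimension one. We pull back by $f$ the universal adjoint bundle at a point of $C'$, and show that the result is trivial on Hecke lines. As in \cite{KP}, \cite{HR} and \cite{Fr}, this relies on the rational curves in singular Hitchin fibers. We do not reconstruct the curve from the discriminant. Instead, we assemble the trivializations into a connection with poles, whose polar part identifies the pull-back with the universal adjoint bundle at a point of $C$.

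\medskip
\noindent\textbf{Further generalizations.} One would like to remove \eqref{E:star} and obtain every morphism from maps of curves and homomorphisms of groups. This is false, since there are morphisms which factor through projective spaces. Moreover, the constant $2$ in \eqref{E:star} cannot be lowered to $1$. When $g=g'\geq3$ and $H$ has type $B_r$ ($r\geq3$), $D_r$ or $G_2$, the resulting bound on $\dim G$ is optimal. These facts are proved in Section \ref{S:sharp}. We do not determine the optimal bound in general. For $G=H=\op{SL}_2$, pull-back along an \'etale double cover gives a non-surjective morphism with $g'=2g-1$, and we leave the range $\frac32(g-1)<g'<2g-1$ undecided.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{S:sub} contains three dimension bounds from Lie theory. In Section \ref{S:hit} we estimate the complement of the cotangent bundle in the stack of Higgs bundles and study the general Hitchin fiber. Section \ref{S:hecke} is about Hecke lines. Theorem \ref{T:C} is proved in Section \ref{S:gap}. Section \ref{S:adj} gives a criterion for recognizing the universal adjoint bundles. Theorem \ref{T:A} and the corollaries are proved in Section \ref{S:main}, and the examples are in Section \ref{S:sharp}.

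\begin{notations}
We work over $\CC$. The general case follows by the Lefschetz principle, because the finite set of triples $(\sigma,\rho,Z)$ does not change under extensions of algebraically closed fields. Varieties are irreducible, and an open subset or substack is \emph{big} if its complement has codimension at least two. Unless coefficients are indicated, singular cohomology is taken over $\QQ$. Removing a closed substack of codimension $c$ from a smooth stack does not change $H^i$ for $i\leq2c-2$.
\end{notations}

\begin{notations}
We fix a maximal torus and a Borel subgroup $T\subset B\subset G$. We write $\g,\tg$ for the Lie algebras of $G,T$, and $W$, $\kappa$, $\theta$ for the Weyl group, the Killing form and the highest root. The basic invariants of $\g$ have degrees $2=d_1<d_2\leq\dots\leq d_r$, and $\mathfrak c:=\tg/W$. The canonical bundle of $C$ is $\omega$. We set
$$n:=(g-1)\dim G,\qquad u:=(g-1)\,m(G).$$
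Thus $u\geq2$, unless $G$ has type $A_1$ and $g=2$. Objects attached to $(H,C',\epsilon)$ carry a prime, so \eqref{E:star} reads $n\geq n'-u'+2$.
\end{notations}

\section{Subgroups of small codimension.}\label{S:sub}

All our codimension estimates reduce to the next lemma, in which $m=m(G)$.

\begin{lem}\label{L:sub}
\begin{enumerate}[(i)]
\item A proper closed subgroup of $G$ has codimension at least $m$.
\item A non-zero nilpotent orbit in $\g$ has dimension at least $m+1$.
\item A proper Levi subgroup $L\subset G$ satisfies $(g-1)\dim L+\dim\Zc(L)\leq n-2u+1$.
\end{enumerate}
\end{lem}

\begin{proof}
\fbox{(i)} By Chevalley's theorem, a proper closed subgroup $K$ is the stabilizer of a line in a representation. Projecting to a suitable summand, we find that $K$ fixes a point of $\PP(V)$, with $V$ irreducible and non-trivial. The closure of the $G$-orbit of this point contains the closed orbit $G/P$, and $P\neq G$. Hence $\dim G/K\geq m$.

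\noindent\fbox{(ii)} The orbit is stable under scaling. Apply (i) to the stabilizer of a point of its projectivization.

\noindent\fbox{(iii)} Let $k=\dim\Zc(L)\geq1$, and let $P$ be a parabolic subgroup with Levi factor $L$. A chain of $k-1$ strict inclusions joins $P$ to a maximal parabolic subgroup. Hence $\dim G-\dim L=2\dim G/P\geq2(m+k-1)$, and $(g-1)\dim L+k\leq n-2u-2(k-1)+k\leq n-2u+1$.
\end{proof}

\section{Hitchin fibration.}\label{S:hit}

From here to the end of Section \ref{S:adj}, we fix $(G,C,\delta)$, drop it from the notation, and assume $u\geq2$.

\subsection{The moduli stacks.}
Let $\Bun$ be the stack of $G$-bundles $E$ of type $\delta$, and $\Hig$ the stack of pairs $(E,\phi)$ with $\phi\in H^0(C,\ad(E)\otimes\omega)$. We rigidify both by the finite group $\Zc(G)$. Then the smooth varieties $\M$ and $T^*\M$ are open substacks of $\Bun$ and $\Hig$. There is a universal $G^{\ad}$-bundle $\E$ on $\Bun\times C$. We denote its adjoint bundle by $\V$, and the restriction of $\V$ to $\Bun\times\{x\}$ by $\V_x$.

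Let $h:\Hig\to\A=\bigoplus_iH^0(C,\omega^{d_i})$ be the Hitchin morphism. A point $a\in\A$ is a section of the twist $\mathfrak c_\omega$ of $\mathfrak c$. Its cameral curve $C_a\to C$ is the pull-back of $\tg\otimes\omega\to\mathfrak c_\omega$. Let $\A^\diamondsuit$ be the dense open subset where $C_a$ is smooth, and put $\HH^\diamondsuit:=h^{-1}(\A^\diamondsuit)$ and $\HH_a:=h^{-1}(a)$. We use the following known results.

\begin{teo}\label{T:known}
\begin{enumerate}[(i)]
\item The variety $\Mb$ is normal and projective, of dimension $n$ and Picard number one.
\item The stack $\Bun$ is smooth and irreducible of dimension $n$. The stack $\Hig$ is irreducible of dimension $2n$, and $h$ is faithfully flat. The Hitchin base of a connected reductive group $L$ has dimension $(g-1)\dim L+\dim\Zc(L)$.
\item For $a\in\A^\diamondsuit$, the curve $C_a$ is connected and the Higgs fields in $\HH_a$ are regular at every point of $C$. The stack $\HH^\diamondsuit$ is a smooth variety, with a symplectic form which agrees with the canonical one on $T^*\M$. The map $h:\HH^\diamondsuit\to\A^\diamondsuit$ is smooth and projective, and its fibers are Lagrangian and isomorphic to abelian varieties. The local system $R^1h_*\QQ$ is isomorphic to the one with fibers $(H^1(C_a)\otimes\Hom(T,\mathbb G_m))^W$.
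\item The ring $H^*(\Bun)$ is generated by the K\"unneth components of the characteristic classes $\gamma_i\in H^{2d_i}(\Bun\times C)$ of $\E$ attached to the basic invariants.
\end{enumerate}
\end{teo}

\begin{proof}
For (i), see \cite{BLS} and \cite[\S3.4 and \S7]{Fr}. For (ii), see \cite[\S2]{BD} and \cite[\S2.1]{Fr}. For (iii), see \cite{Hi}, \cite{Fa}, \cite{DG}, \cite{DP} and \cite[\S4]{Ngo}. For (iv), see \cite{AB} and \cite{HS}.
\end{proof}

Let $\alpha\in H^2(\Bun)$ be the coefficient in $\gamma_1$ of the class of a point of $C$. Let $\II\subset H^*(\Bun)$ be the ideal generated by all the other K\"unneth components. These have degree at least three, so $H^2(\Bun)=\QQ\alpha$. Every class of degree $2c$ is congruent modulo $\II$ to a multiple of $\alpha^c$. Note also that $c_2(\V_x)\in\II$.

\subsection{The complement of the cotangent bundle.}
Let $\Bun^0\subset\Bun$ be the open substack where $H^0(C,\ad(E))=0$. Its inverse image $\Hig^0$ is a vector bundle over it. The count in (i) below is modelled on the proof in \cite{BD} that $\Bun$ is very good.

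\begin{prop}\label{P:codim}
\begin{enumerate}[(i)]
\item The complements of $\Bun^0$ in $\Bun$ and of $\Hig^0$ in $\Hig$ have codimension at least $u+1$.
\item The complements of $\M$ in $\Bun$, of $\M$ in $\Mb$, and of $T^*\M$ in $\Hig$ have codimension at least $u$.
\end{enumerate}
\end{prop}

\begin{proof}
\fbox{(i)} Let $\mathbf K$ be the stack of pairs $(E,\psi)$ with $0\neq\psi\in H^0(C,\ad(E))$. Over the stratum $\mathbf S_j\subset\Bun$ where $h^0(\ad(E))=j>0$, the stacks $\mathbf K$ and $\Hig$ have dimensions $\dim\mathbf S_j+j$ and $\dim\mathbf S_j+j+n$. It therefore suffices to prove that $\dim\mathbf K\leq n-u-1$.

We first count nilpotent pairs for any connected reductive group $L$. Let $O\subset\lv$ be a nilpotent orbit. Let $\lv=\bigoplus\lv_i$ be the Jacobson--Morozov grading of one of its elements, and $Q$ the parabolic subgroup with Lie algebra $\lv_{\geq0}$. A section $\psi$ which lies generically in $O$ determines a reduction $E_Q$ over the generic point of $C$, hence over $C$. It is a section of $E_Q(\lv_{\geq2})$, generically in the open $Q$-orbit. The deformation complex
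$$\ad(\psi):E_Q(\lv_{\geq0})\longrightarrow E_Q(\lv_{\geq2})$$
is generically surjective, so its second hypercohomology vanishes. By Riemann--Roch, the stack of such pairs $(E_Q,\psi)$ is smooth of dimension
$$(g-1)(\dim\lv_0+\dim\lv_1)-\deg E_Q(\lv_1).$$
The section $\psi$ induces a generic isomorphism from $E_Q(\lv_{-1})=E_Q(\lv_1)^*$ to $E_Q(\lv_1)$, so $\deg E_Q(\lv_1)\geq0$. Also $\dim\lv_0+\dim\lv_1=\dim L-\dim O$. Forgetting the reduction is a representable morphism. Hence the pairs which lie generically in $O$ have dimension at most $(g-1)(\dim L-\dim O)$.

Take $L=G$. By Lemma \ref{L:sub}(ii), the nilpotent part of $\mathbf K$ has dimension at most $n-u-(g-1)$. Now let $\psi$ be non-nilpotent. Its invariants are constant on $C$, so its semisimple part is a regular section with values in one non-zero orbit. This gives a reduction of $E$ to a proper Levi subgroup $L$, in which $\psi$ is the sum of a constant central element and a nilpotent section. By Lemma \ref{L:sub}(iii), these pairs have dimension at most $(g-1)\dim L+\dim\Zc(L)\leq n-2u+1\leq n-u-1$.

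\noindent\fbox{(ii)} A bundle which is not stable has a reduction $E_P$ to a proper parabolic subgroup with $\deg\ad(E_P)\geq0$. The stack of $P$-bundles has dimension $(g-1)\dim P-\deg\ad(E_P)\leq n-u$ at $E_P$. A stable bundle outside $\M$ has a non-central automorphism of finite order. It therefore reduces to the centralizer $K$ of a non-central semisimple element. There are finitely many such $K$ up to conjugation. Each is reductive, so the stack of $K$-bundles has dimension $(g-1)\dim K$, which is at most $n-u$ by Lemma \ref{L:sub}(i). This proves the assertion for $\Bun$. Together with (i), it gives the assertion for $\Hig$. For $\Mb$, it remains to bound the strictly semistable locus. This is covered by moduli spaces of bundles under proper Levi subgroups, and Lemma \ref{L:sub}(iii) applies.
\end{proof}

\subsection{Cameral curves in codimension one.}
Let $t$ be a coordinate at $x\in C$, and trivialize $\omega$ by $dt$. Let $v\in\tg$ be a point of $C_a$ over $x$ whose stabilizer $W_v$ has rank $k$. The map $\tg/W_v\to\mathfrak c$ is \'etale at the image of $v$. Hence $C_a$ has local equations
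\begin{equation}\label{E:local}
P_i(y)=b_i(t),\qquad i=1,\dots,k,\quad y\in\CC^k.
\end{equation}
Here the $P_i$ are basic invariants of $W_v$, with $P_1$ a non-degenerate quadratic form. The $b_i$ vanish at $0$, and they are $k$ of the components of $a$ in local coordinates on $\mathfrak c$.

We say that $x$ is a \emph{long node} of $a$ if we can choose $v$ so that $W_v$ is generated by the reflection in $\theta$, and $b_1$ vanishes to order exactly two. We say that $a$ is \emph{elliptic} if $C_a$ is reduced and the stabilizer in $W$ of an irreducible component of $C_a$ fixes no non-zero vector of $\tg$.

\begin{lem}\label{L:cam}
\begin{enumerate}[(i)]
\item For $a$ in a big open subset of $\A$, the curve $C_a$ is at worst nodal and $a$ is elliptic.
\item The set $\mathbb D\subset\A$ of points with a long node has dimension $n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J=\mathfrak c(\CC[t]/t^3)$ be the space of $2$-jets. The cokernel of the evaluation $\A\to J$ at $x$ is dual to $\bigoplus_iH^0(C,\omega^{1-d_i}(3x))$. It is zero unless $g=2$ and $x$ is a Weierstrass point, and in that case it has dimension one.

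\noindent\fbox{(i)} We claim that the jets which allow a singularity worse than a node have codimension at least three in $J$. Jets whose base point has a stabilizer of rank $k$ have codimension $k$, so only $k=1$ and $k=2$ matter. For $k=1$, the curve \eqref{E:local} is at worst nodal unless $b_1'(0)=b_1''(0)=0$. For $k=2$ and $b_2'(0)\neq0$, we eliminate $t$. We obtain a plane curve whose quadratic part is that of $P_1-(b_1'(0)/b_2'(0))P_2$, and this is non-degenerate for a general jet. The claim follows. For a fixed $x$, the bad points of $\A$ thus have codimension at least three, except for finitely many $x$, where the codimension is at least two. So $C_a$ is at worst nodal on a big open subset.

Suppose that $C_a$ is reduced and $a$ is not elliptic. The stabilizer of a component then lies in the Weyl group of a proper Levi subgroup $L$. This component lifts $a$ to a rational section of $(\tg/W_L)_\omega$, which is regular because $\tg/W_L\to\mathfrak c$ is finite. So $a$ is in the image of the Hitchin base of $L$. That image has dimension at most $n-3$, by Lemma \ref{L:sub}(iii).

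\noindent\fbox{(ii)} Having a long node at a given general point $x$ is a non-empty condition of codimension two on $a$. Each $a$ has finitely many long nodes, and a general $a$ has none.
\end{proof}

\subsection{The general Hitchin fiber.}
In rank two, a vanishing like (i) below appears in \cite{dCHM}.

\begin{prop}\label{P:fiber}
Let $a\in\A^\diamondsuit$.
\begin{enumerate}[(i)]
\item The ideal $\II$ pulls back to zero on $\HH_a$.
\item The class $\alpha^n$ is non-zero on $\HH_a$. If $a$ is very general, $\HH_a$ is a simple abelian variety.
\end{enumerate}
\end{prop}

\begin{proof}
\fbox{(i)} Since the Higgs fields are regular, $C_a$ parametrizes the Borel subalgebras which contain them. So the pull-back of $\E$ to $\HH_a\times C_a$ has a Borel reduction. Let $\xi\in H^2(\HH_a\times C_a)\otimes\tg$ be the Chern class of the induced torus bundle, and let $\eta\in H^2(\HH_a)\otimes\tg$ be its restriction to $\HH_a\times\{v\}$. If $v$ is unramified and $w\in W$, the torus bundle at $wv$ is the transform by $w$ of the one at $v$. As $C_a$ is connected, $\eta$ is $W$-invariant, hence zero.

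Thus all K\"unneth components of $\xi$ have positive degree on $C_a$. Homogeneous polynomials of degree at least three in $\xi$ therefore vanish, and quadratic ones lie in $H^2(\HH_a)\otimes H^2(C_a)$. The class $\gamma_i$ pulls back to a polynomial of degree $d_i$ in $\xi$, and $H^*(C)\to H^*(C_a)$ is injective. This proves (i).

\noindent\fbox{(ii)} The N\'eron--Severi group of the geometric generic fiber spans a local subsystem $\mathcal N\subset R^2h_*\QQ$ on $\A^\diamondsuit$. It has finite monodromy, and its stalk at a very general $a$ is $\op{NS}(\HH_a)_\QQ$. Since $\A$ is simply connected, $\pi_1(\A^\diamondsuit)$ is generated by conjugates of small loops around general points of the divisors in $\A\setminus\A^\diamondsuit$. By Lemma \ref{L:cam}(i) and the Picard--Lefschetz formula, these loops act unipotently on $H^1(C_a)$, hence on $H^2(\HH_a)$. They must then act trivially on $\mathcal N$. So $\mathcal N$ is constant, and by taking norms we see that it is spanned by classes of divisors of $\HH^\diamondsuit$.

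By Proposition \ref{P:codim}, $\HH^\diamondsuit\cap T^*\M$ is big in $\HH^\diamondsuit$, and $H^2(T^*\M)=H^2(\Bun)=\QQ\alpha$. A divisor of $\HH^\diamondsuit\cap T^*\M$ extends to $T^*\M$. Hence the class of any divisor of $\HH^\diamondsuit$ is a multiple of $\alpha$. For very general $a$, it follows that $\op{NS}(\HH_a)_\QQ$ is spanned by $\alpha$. So $\HH_a$ is simple and $\alpha^n\neq0$ on it. The number $\int_{\HH_a}\alpha^n$ does not depend on $a$.
\end{proof}

\section{Hecke lines.}\label{S:hecke}

Hecke lines were introduced for vector bundles by Narasimhan and Ramanan \cite{NR2}. We use their standard description by parahoric level structures; see \cite{He} for the stacks involved.

Let $\Fl$ be the stack of triples $(E,x,\bg)$, where $x\in C$ and $\bg\subset\ad(E)_x$ is a Borel subalgebra. Let $\Fl_x$ be its fiber over $x$. The projection $q:\Fl\to\Bun$ is smooth and projective. The datum of $\bg$ is a level structure for the Iwahori subgroup $I\subset G(\CC[[t]])$. Let $P_0\supset I$ be the minimal parahoric subgroup with Lie algebra $\op{Lie}(I)\oplus t^{-1}\g_\theta$, so that $P_0/I\cong\PP^1$. Extending the level structure from $I$ to $P_0$ defines a $\PP^1$-bundle $\varpi$ with total space $\Fl$. Its fibers are the \emph{Hecke lines}. Along a Hecke line at $x$, the restriction of the bundle to $C\setminus\{x\}$ is constant.

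The same construction at $N$ distinct points gives a smooth irreducible stack $\Fl^{(N)}$, smooth over $\Bun$, and a $(\PP^1)^N$-bundle $\varpi_N$ with total space $\Fl^{(N)}$. We call its fibers \emph{Hecke products}. We regard Hecke lines and products as varieties mapping to $\Bun$.

The relative tangent bundle $\mathcal T$ of $\varpi$ has fiber $\op{Lie}(P_0)/\op{Lie}(I)$. At $(E,x,\bg)$, this is the line $\CC e\otimes T_xC\subset\ad(E)_x\otimes T_xC$, where $e$ spans the center of the nilradical of $\bg$. If $D$ is an effective divisor not containing $x$, a trivialization of $E$ on $D$ is carried along the line. The resulting tangent vector in $H^1(C,\ad(E)(-D))$ is the coboundary of $e/t$. By Serre duality, it is the linear form
\begin{equation}\label{E:tau}
H^0(C,\ad(E)\otimes\omega(D))\ni\phi\longmapsto\kappa(e,\phi(x)).
\end{equation}

\begin{lem}\label{L:hecke}
\begin{enumerate}[(i)]
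\item A general Hecke product of dimension $N$ avoids a given closed substack of $\Bun$ of codimension greater than $N$. This holds also if the $N$ points of $C$ are prescribed.
\item Fix $E$ and $D$. If $(x,\bg)$ runs through a dense subset of $E/B$, the vectors \eqref{E:tau} span $H^1(C,\ad(E)(-D))$.
\item On a Hecke line at $x$, the bundle $\V_y$ is trivial if $y\neq x$ and non-trivial if $y=x$.
\item The ideal $\II$ pulls back to zero on every Hecke product.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the inverse image of the substack has codimension greater than $N$, so it does not dominate the base of $\varpi_N$. For (ii), the highest root vectors of the Borel subalgebras span $\g$, so a section killed by all the forms \eqref{E:tau} is zero. The first half of (iii) is clear. The second holds because $\V_x$ contains $\mathcal T\cong\mathcal O(2)$ on the line.

For (iv), let $\Pi=\ell_1\times\dots\times\ell_N$, and choose disjoint small discs $\Delta_i\subset C$ around the $N$ points. On $\Pi\times C$, the bundle $\E$ is trivialized outside the discs. On $\Pi\times\Delta_i$, the bundle and its boundary trivialization are pulled back from $\ell_i\times\Delta_i$. Hence $\gamma_j$ is a sum of classes coming from the groups
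$$H^{2d_j}(\ell_i\times\Delta_i,\ell_i\times\partial\Delta_i)=H^{2d_j-2}(\ell_i).$$
So it vanishes for $j>1$, and lies in $H^2(\Pi)\otimes H^2(C)$ for $j=1$.
\end{proof}

Some Hecke lines lift to the stack of Higgs bundles. For vector bundles this is the starting point of \cite{HR}; compare also \cite[\S3.3]{Fr}. We need only a dimension count.

\begin{lem}\label{L:lift}
Let $\mathbf Z_2,\mathbf Z_3\subset\Hig$ be closed substacks of codimension at least two and three, respectively. Some Hecke line $\ell$ has a lift $\ell\to\Hig$ which avoids $\mathbf Z_3$ and is not contained in $\mathbf Z_2$.
\end{lem}

\begin{proof}
Let $\mathfrak j$ be the kernel of the homomorphism $\op{Lie}(P_0)\to\mathfrak{pgl}_2$ given by the action on $P_0/I$. It is a $\CC[[t]]$-submodule of $\op{Lie}(I)$, normalized by $P_0$. A series $\phi=\phi_0+\phi_1t+\cdots$ belongs to $\mathfrak j$ exactly when
\begin{equation}\label{E:j}
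\phi_0\in\bg,\qquad[\phi_0,e]=0,\qquad\kappa(\phi_1,e)=0.
\end{equation}
Let $\mathbf I$ be the stack of quadruples $(E,x,\bg,\phi)$ such that \eqref{E:j} holds at $x$, and $x$ is a long node of $h(E,\phi)$. Since $P_0$ normalizes $\mathfrak j$, such a field $\phi$ remains regular and satisfies \eqref{E:j} along the whole Hecke line. So $\mathbf I$ is a $\PP^1$-bundle whose fibers are lifts of Hecke lines.

We claim that the fibers of $\mathbf I\to h^{-1}(\mathbb D)$ are finite and non-empty. Let $x$ be a long node of $h(E,\phi)$. We may assume that the semisimple part $v$ of $\phi_0$ has centralizer $\lv=\ker\theta\oplus\mathfrak{sl}_2$, where $\mathfrak{sl}_2$ is attached to $\theta$. As $\ad(\phi_0)$ is invertible on $\g/\lv$, a formal change of trivialization puts $\phi$ in $\lv[[t]]$. Let $\chi=\chi_0+\chi_1t+\cdots$ be its $\mathfrak{sl}_2$-component. Then $\det\chi$ vanishes to order exactly two. The last two conditions in \eqref{E:j} say that
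$$e\in\mathfrak{sl}_2,\qquad[\chi_0,e]=0,\qquad\kappa(\chi_1,e)=0.$$
If $\chi_0\neq0$, the line $\CC e=\CC\chi_0$ is the only candidate, and it is a solution because $(\det\chi)'(0)=0$. If $\chi_0=0$, then $\det\chi_1\neq0$ and exactly two nilpotent lines are orthogonal to $\chi_1$. For each solution $\CC e$, a conjugate of $\op{Lie}(B)$ under the subgroup with Lie algebra $\mathfrak{sl}_2$ satisfies \eqref{E:j}. Any admissible $\bg$ contains $v$ and $e$, and hence contains the Borel subalgebra of $\lv$ determined by $e$. It thus contains a fixed Cartan subalgebra, which leaves finitely many choices. The claim follows.

By Lemma \ref{L:cam}(ii) and the flatness of $h$, we get $\dim\mathbf I=2n-1$. The inverse image of $\mathbf Z_2$ in $\mathbf I$ has dimension at most $2n-2$, and so does the union of the lines which meet $\mathbf Z_3$. We take the line through a point outside these two sets.
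\end{proof}

\section{Symmetric vector fields.}\label{S:gap}

Here we prove Theorem \ref{T:C}. The first task is to show that no subvariety of small codimension can avoid the image of the general Hitchin fiber.

\begin{prop}\label{P:dom}
Let $S\subset\M$ be a closed subvariety of codimension $c<u$. Then $h:T^*\M|_S\to\A$ is dominant.
\end{prop}

\begin{proof}
Let $\overline S$ be the closure of $S$ in $\Bun$, and write its cycle class as $[\overline S]\equiv\lambda\alpha^c$ modulo $\II$. We claim that $\lambda\neq0$. Fix $E\in S$. By Lemma \ref{L:hecke}(ii), there are Hecke lines through $E$, at distinct points $x_1,\dots,x_N$, whose tangent vectors span $T_E\M$. The corresponding Hecke product is smooth over $\Bun$ at its base point. Hence all nearby Hecke products meet $S$. So the inverse image of $\overline S$ in $\Fl^{(N)}$, which has pure codimension $c$, dominates the base of $\varpi_N$. On a general Hecke product, $[\overline S]$ therefore restricts to the class of a non-zero effective cycle. Such a class on a projective variety is non-zero. The claim follows from Lemma \ref{L:hecke}(iv).

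By Proposition \ref{P:fiber}, the class $[\overline S]$ pulls back to $\lambda\alpha^c\neq0$ on $\HH_a$, for $a\in\A^\diamondsuit$. So the inverse image of $\overline S$ in $\HH_a$ is non-empty. Its components have codimension at most $c$, because $\Bun$ is smooth. For general $a$, the set $\HH_a\setminus T^*\M$ has codimension at least $u>c$ in $\HH_a$, by Proposition \ref{P:codim}. Thus $\HH_a$ meets $T^*\M|_S$.
\end{proof}

\begin{teo}\label{T:gap}
Let $X$ be a normal projective variety of dimension at least $n-u+2$, with a non-zero symmetric vector field $s$. Then any finite morphism $f:X\to\Mb$ is surjective, is \'etale over $\M$, and has degree at most $|\pi_1(G)|^{2g}$.
\end{teo}

The existence of $f$ forces $u\geq2$, so our standing assumption is no restriction here.

\begin{proof}
By Proposition \ref{P:codim}(ii), the open subset $X^\circ:=f^{-1}(\M)$ is non-empty. The variety $Y:=X^\circ\times_\M T^*\M$ is normal, of dimension at least $2n-u+2$. By Proposition \ref{P:dom}, it dominates $\A$. Over the smooth locus of $X^\circ$, put
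$$\hat s(\xi,\phi):=s(df_\xi^*\phi).$$
This extends to a regular function on $Y$. It is homogeneous of positive degree in $\phi$, and it is non-zero because $df$ is generically injective. So it is not constant.

\smallskip
\noindent\underline{Step 1: $\hat s$ is algebraic over the function field of $\A$.} Let $Y^\diamondsuit$ be the part of $Y$ over $\A^\diamondsuit$. Take the closure of its image in $\HH^\diamondsuit$, and let $\overline Y$ be the normalization of this closure in the function field of $Y$. The part of $\overline Y$ over $T^*\M$ is $Y^\diamondsuit$. The rest is finite over $\HH^\diamondsuit\setminus T^*\M$, so it has dimension at most $2n-u\leq\dim Y-2$. Hence $\hat s$ extends to $\overline Y$. Since $\overline Y$ is proper over $\A^\diamondsuit$, the assertion follows.

Over a dense open subset $\A^\circ\subset\A^\diamondsuit$, the minimal polynomial of $\hat s$ has regular coefficients and simple roots. No local root is constant, since the polynomial is irreducible and $\hat s$ is not constant. After shrinking $\A^\circ$, we obtain the following property. Near each point of $Y$ over $\A^\circ$, we have $\hat s=\psi\circ h$, for a local holomorphic function $\psi$ on $\A^\circ$ with $d\psi\neq0$.

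\smallskip
\noindent\underline{Step 2: the Hamiltonian flow.} Suppose that $f$ is not surjective, or that it is surjective and ramified along a prime divisor of $X^\circ$. Let $R$ be $X^\circ$ in the first case and this divisor in the second. The codimension of $S:=f(R)$ in $\M$ is positive and less than $u$. In both cases, at a general $\xi\in R$, the varieties $X$, $R$ and $S$ are smooth, $R\to S$ is \'etale, and
$$df(T_\xi X)=T_{f(\xi)}S.$$
So $\hat s(\xi,\cdot)$ is invariant under translation by the conormal space of $S$.

Choose a very general point $(\xi,\phi)$ of $R\times_\M T^*\M$, and put $y:=(f(\xi),\phi)$. By Proposition \ref{P:dom} applied to $S$, the point $a=h(y)$ is very general in $\A$. In particular $a\in\A^\circ$, and $\HH_a$ is simple by Proposition \ref{P:fiber}. Write $\hat s=\psi\circ h$ near $(\xi,\phi)$, and let $v$ be the Hamiltonian vector field of $\psi\circ h$ on a neighbourhood of $\HH_a$. Since $h$ is a smooth Lagrangian fibration and $d\psi\neq0$, the field $v$ restricts to a non-zero translation-invariant field on $\HH_a$.

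On $T^*\M$, the projection of $v$ to $T\M$ is, up to sign, the derivative of $\psi\circ h$ along the cotangent spaces. At the points of $T^*\M|_S$ near $y$, this derivative kills the conormal space of $S$. So $v$ is tangent to $T^*\M|_S$ near $y$, and the local trajectory of $y$ stays in $\HH_a\cap T^*\M|_S$. This trajectory is a translate of a germ of a non-trivial one-parameter subgroup. It is Zariski dense in $\HH_a$, because $\HH_a$ is simple. But the general fiber of $T^*\M|_S\to\A$ has dimension $\dim S<n$. This is a contradiction.

\smallskip
Thus $f$ is surjective, and by purity of the branch locus it is \'etale over $\M$. The non-rigidified stack of $G$-bundles of type $\delta$ has fundamental group $H^1(C,\pi_1(G))$, see \cite{BMP}. As $\M$ is big in $\Bun$, the group $\pi_1(\M)$ is a quotient of it. This bounds the degree. If the degree is one, $f$ is an isomorphism, since $\Mb$ is normal.
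\end{proof}

\section{The universal adjoint bundles.}\label{S:adj}

We now prepare the identification of the morphisms which are \'etale in codimension one. The first lemma is a stability statement for the bundles $\V_x$; related results are in \cite{BGH}.

\begin{lem}\label{L:stable}
Let $U$ be a connected finite \'etale cover of a big open subset of $\M$. General Hecke lines lift to $U$, and the pull-backs of the bundles $\V_x$ to $U$ have the following properties.
\begin{enumerate}[(i)]
\item The space $\Hom(\V_x,\V_y)$ is zero if $x\neq y$ and consists of the scalars if $x=y$. Every homomorphism $\bigwedge^2\V_x\to\V_x$ is a constant multiple of the bracket.
\item A saturated subsheaf $0\neq\mathcal N\subsetneq\V_x$ has negative degree on the lifts of general Hecke lines.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts exist by Lemma \ref{L:hecke}(i), as $\PP^1$ is simply connected. For a reduced divisor $D$, let $U_D\to U$ be the torsor of trivializations of $\E$ on $D$. It is connected, and its tangent spaces are the groups $H^1(C,\ad(E)(-D))$. General Hecke lines lift further to $U_D$. By Lemma \ref{L:hecke}(ii), their tangent vectors span the tangent space at a general point. Hence a rational map on $U_D$ which is constant on these lifts is constant. In particular, all regular functions on $U_D$ are constant.

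It follows that the sections of a vector bundle associated with $U_D$ are the invariant vectors of the corresponding representation. Taking $D=x+y$ and $D=x$ gives (i), because $\g$ is irreducible and occurs exactly once in $\bigwedge^2\g$.

A subsheaf $\mathcal N$ as in (ii) defines an equivariant rational map from $U_x$ to a Grassmannian of $\g$. On the lift of a general Hecke line, $\mathcal N$ is a subbundle of a trivial bundle. If its degree is non-negative, the rational map is constant on these lifts, hence constant. Its value is then a non-zero proper ideal of $\g$, which is impossible.
\end{proof}

\begin{prop}\label{P:conn}
Let $\mathbf U\subset\Bun$ be an open substack whose complement has codimension at least three. Let $\W$ be the adjoint bundle of a principal bundle on $\mathbf U$ under a connected semisimple group. Assume that $c_2(\W)\in H^4(\mathbf U)=H^4(\Bun)$ lies in $\II$, and that $\W$ is trivial on one Hecke line in $\mathbf U$. Then, over $U:=\mathbf U\cap\M$, either $\W$ has an algebraic connection, or there is a non-zero homomorphism $\V_x\to\W$ for some $x\in C$.
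\end{prop}

\begin{proof}
\underline{Step 1: jumping lines.} The Hecke lines which map into $\mathbf U$ fill a big open substack of $\Fl$. The bundle $\W$ is non-trivial on such a line $\ell$ exactly when $H^1(\ell,\W(-1))\neq0$. Since $\chi(\ell,\W(-1))=0$, this condition is locally the vanishing of a determinant. By hypothesis the determinant is not identically zero, so the jumping lines form a divisor. Let $R\subset\Fl$ be the closure of one of its components. We claim that $R=\Fl_x$ for some $x\in C$.

Let $\Pi=\ell_1\times\ell_2$ be a general Hecke product. By Lemma \ref{L:hecke}, it maps into $\mathbf U$, and $c_1(\W)=c_2(\W)=0$ on it. The bundle $\W$ is trivial on the general fiber of $\op{pr}_2:\Pi\to\ell_2$. Hence $\op{pr}_{2*}\W(-1,0)=0$, and $R^1\op{pr}_{2*}\W(-1,0)$ is a torsion sheaf. By Riemann--Roch its length is $-\chi(\Pi,\W(-1,0))=c_2(\W|_\Pi)=0$. So $\W$ is trivial on every fiber of $\op{pr}_2$.

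The inverse image of $R$ under the first projection $\Fl^{(2)}\to\Fl$ is thus a divisor disjoint from the general fiber of $\varpi_2$. Such a divisor is a union of fibers. In other words, if $(E,x,\bg)\in R$ and we move $E$ along any Hecke line at a point $y\neq x$, keeping $\bg$ fixed, then we stay in $R\cap\Fl_x$. Since $\M$ is big, we can choose a smooth point of some $(R\cap\Fl_x)_{\op{red}}$ with $E\in\M$. The tangent space of $\Fl_x$ at this point is a quotient of $H^1(C,\ad(E)(-x))$. By Lemma \ref{L:hecke}(ii), it is spanned by vectors tangent to $(R\cap\Fl_x)_{\op{red}}$. Hence $R=\Fl_x$. So all jumping lines lie over a finite set $D_0\subset C$.

\smallskip
\noindent\underline{Step 2: a connection with poles.} Let
$$0\to\W\to\op{At}\to T_U\to0$$
be the Atiyah sequence of the principal bundle over $U$. The sections of $\op{At}$ are the derivations of $\W$ along vector fields which respect the bracket. Along the non-jumping lines, $q^*\W$ has a canonical relative connection, and this connection respects the bracket. It gives a homomorphism $\mathcal T\to q^*\op{At}$ lifting $dq:\mathcal T\to q^*T_U$. By Step 1 and Hartogs' theorem, this homomorphism is regular on $q^{-1}(U)$, outside the fibers over $D_0$. So it is a section of $\mathcal T^*(D)\otimes q^*\op{At}$, for an effective divisor $D$ supported on $D_0$.

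Let $\op{pr}:U\times C\to U$ be the projection. The Borel--Weil theorem and Serre duality give
$$q_*\big(\mathcal T^*(D)\big)=\op{pr}_*\big(\V^*\otimes\omega(D)\big)=\mathcal Q^*,\qquad\text{where }\mathcal Q:=R^1\op{pr}_*\V(-D).$$
Our section is therefore a homomorphism $\nabla:\mathcal Q\to\op{At}$. By \eqref{E:tau}, it lifts the natural surjection $\mathcal Q\to R^1\op{pr}_*\V=T_U$. The kernel of this surjection is $\op{pr}_*(\V|_{U\times D})$, and $\nabla$ maps it into $\W$. If this last map is zero, $\nabla$ splits the Atiyah sequence, and $\W$ has a connection. Otherwise, filter the kernel so that the graded pieces are bundles $\V_x$ with $x\in D_0$. The smallest term of the filtration on which $\nabla$ is non-zero gives a non-zero homomorphism $\V_x\to\W$.
\end{proof}

\section{The morphisms between moduli spaces.}\label{S:main}

We return to two triples $(G,C,\delta)$ and $(H,C',\epsilon)$, and first treat the \'etale case.

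\begin{teo}\label{T:etale}
Assume $u,u'\geq2$. Let $f:U\to U'$ be a finite \'etale morphism between big open subsets $U\subset\M$ and $U'\subset\M'$. Then $f$ is the restriction of the tautological morphism of a unique triple $(\sigma,\rho,Z)$.
\end{teo}

\begin{proof}
Let $F:=(f\times\op{Id})^*\E'$ and $\W:=\ad(F)$. For $z\in C'$, let $\W_z$ be the restriction of $\W$ to the slice over $z$. The morphism $f$ induces a finite \'etale map $\tilde f:T^*U\to T^*U'$. Pulling back the universal Higgs field, we get a section $\phi'$ of $\W\otimes\omega'$ over $T^*U\times C'$. Its invariants are given by $a':=h'\circ\tilde f:T^*U\to\A'$.

\smallskip
\noindent\underline{Step 1: extension to the stack.} As $U$ is big in $\Bun$, the bundle $\W$ extends to a reflexive sheaf on $\Bun\times C'$. This sheaf is locally free outside a closed substack $\Sigma$ of codimension at least three. Off $\Sigma$, the bracket extends, and the Killing form stays non-degenerate, since it could only degenerate along a divisor. So we have a bundle of Lie algebras isomorphic to $\op{Lie}(H)$. The reduction of its structure group to $H^{\ad}$ is a section of a finite \'etale cover, and it extends as well. Thus $F$ extends to the complement of $\Sigma$.

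The open substack $T^*U$ is big in the smooth stack $\Hig^0$. Hence $a'$ extends to $\Hig^0$, and $\phi'$ extends to the part of $\Hig^0\times C'$ where $F$ is defined. For very general $z$, the slice $\Sigma_z\subset\Bun$ has codimension at least three. By Proposition \ref{P:codim}(i), so does its inverse image in $\Hig$.

\smallskip
\noindent\underline{Step 2: $c_2(\W_z)\in\II$ for very general $z$.} Let $a\in\A$ be general. Then $\HH_a\cap T^*U$ is big in $\HH_a$. So $a'$ is constant on it, with a value $b\in\A'^{\diamondsuit}$. The rational map $\tilde f:\HH_a\dashrightarrow\HH'_b$ is a morphism, because its target is an abelian variety. Let $\HH_a^\circ\subset\HH_a$ be the complement of the inverse image of $\Sigma_z$. The vector bundles $\W_z$ and $\tilde f^*\V'_z$ on $\HH_a^\circ$ agree on a big open subset, so they are isomorphic. By Proposition \ref{P:fiber}(i) for $H$, the class $c_2(\W_z)$ vanishes on $\HH_a^\circ$. Now $H^4(\HH_a^\circ)=H^4(\HH_a)$, and on $\HH_a$ the ideal $\II$ vanishes while $\alpha^2$ does not. So $c_2(\W_z)\in\II$.

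\smallskip
\noindent\underline{Step 3: $\W_z$ is trivial on a Hecke line, for general $z$.} Fix a very general $z_0$. By Lemma \ref{L:cam}(i) and the flatness of $h'$, the value of $a'$ is elliptic on a big open subset of $T^*U$. Lemma \ref{L:lift} gives a Hecke line $\ell$ which avoids $\Sigma_{z_0}$, together with a lift $\ell\to\Hig^0$ which meets this subset. As $\ell$ is complete, $a'$ has a constant value $b$ on the lift, and $b$ is elliptic. Moreover, $\ell$ avoids $\Sigma_z$ for all $z$ in a dense open subset $C^\circ\subset C'$. We may assume that $C'_b\to C'$ is \'etale over $C^\circ$.

Over $\ell\times C'_b|_{C^\circ}$, the regular semisimple field $\phi'$ reduces $F$ to the maximal torus. The degree of the torus bundle on $\ell\times\{v\}$ is a cocharacter $\mu(v)$. It is locally constant in $v$, and $\mu(wv)=w\mu(v)$ for $w\in W'$. So $\mu(v)$ is fixed by the stabilizer of the component of $v$. Since $b$ is elliptic, $\mu=0$. Hence $\W_z$ is trivial on $\ell$ for every $z\in C^\circ$.

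\smallskip
\noindent\underline{Step 4: comparison of the slices.} From now on, all bundles are restricted to $U$. We claim that any non-zero homomorphism $s:\V_x\to\W_z$ is an isomorphism, for all $x$ and $z$. The space $H^2(U)$ is spanned by the restriction of an ample class of $\Mb$. So the degree of a line bundle has the same sign on all complete curves in $U$. Apply Lemma \ref{L:stable}(ii) to the inclusion $U\subset\M$ and to the cover $U\to U'$. It shows that $\V_x$ and $\W_z$ are stable of degree zero, for the same notion of degree. Hence $s$ is generically an isomorphism. Its determinant is a regular function on $U$, thus a non-zero constant, and the claim follows.

A general Hecke line for $H$ at the point $z$ lies in $U'$ and lifts to $U$. By Lemma \ref{L:hecke}(iii), $\W_z$ is non-trivial on the lift. A vector bundle on $\PP^1$ with a connection is trivial, so $\W_z$ has no connection on $U$. By Steps 2 and 3 and Proposition \ref{P:conn}, for very general $z$ there is a point $x$ with $\V_x\cong\W_z$. By Lemma \ref{L:stable}(i), for every $z$ there is at most one such $x$, and $\dim\Hom(\V_x,\W_z)\leq1$.

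\smallskip
\noindent\underline{Step 5: the isomorphism of curves.} The set $\Gamma$ of pairs $(x,z)$ with $\Hom(\V_x,\W_z)\neq0$ is constructible. Indeed, let $S\subset C\times C'$ be a smooth locally closed subvariety. The bundle of homomorphisms on $U\times S$ extends to a reflexive sheaf on $\Mb\times S$, whose restriction to a general fiber is reflexive. So $\dim\Hom(\V_x,\W_z)$ is constant on a dense open subset of $S$. It follows from Step 4 that $\Gamma$ agrees, over a dense open subset of $C'$, with the graph of a morphism $\sigma:C'\to C$.

Let $\mathcal L$ be the direct image of $\mathcal Hom(\sigma^*\V,\W)$ under $U\times C'\to C'$. Using the reflexive extension again, we see that $\mathcal L$ is coherent and of positive rank. It is torsion-free, and its fiber at each $z$ injects into $\Hom(\V_{\sigma(z)},\W_z)$. By Step 4, $\mathcal L$ is a line bundle, and each local generator $s$ is an isomorphism. By Lemma \ref{L:stable}(i), we have $[s(v),s(w)]=\lambda\,s([v,w])$, with $\lambda$ an invertible function of $z$. The map $s/\lambda$ preserves brackets and is independent of the generator. So we obtain an isomorphism of Lie algebra bundles
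$$\sigma^*\V\cong\W\quad\text{on }U\times C'.$$
As $U\times C'$ is connected, there is an isomorphism $\bar\rho:G^{\ad}\to H^{\ad}$ with $F\cong\bar\rho(\sigma^*\E)$. From $\dim U=\dim U'$ we get $g=g'$. The map $\sigma$ is not constant, because $\ad(f(E))$ is not a trivial bundle. By the Riemann--Hurwitz formula, $\sigma$ is an isomorphism.

\smallskip
\noindent\underline{Step 6: the isogeny and the twist.} Identify the curves by $\sigma$ and the adjoint groups by $\bar\rho$. Then $f$ commutes with the maps to the moduli space of $G^{\ad}$-bundles, and $\delta=\epsilon$ in $\pi_1(G^{\ad})$. Write $G=G^{\op{sc}}/N$ and $H=G^{\op{sc}}/N'$, and put $G_1:=G^{\op{sc}}/(N\cap N')$. Then $\delta\in\pi_1(G)\cap\pi_1(H)=\pi_1(G_1)$.

For $G_*\in\{G_1,G,H,G^{\ad}\}$, let $K(G_*)$ be the function field of $\Mb^\delta_{G_*}(C)$. A general $G^{\ad}$-bundle of type $\delta$ has no non-trivial automorphisms, so its lifts to $G_*$ form a torsor under $H^1(C,\Zc(G_*))\cong\Zc(G_*)^{2g}$. Hence $K(G_*)/K(G^{\ad})$ is Galois with this group. Inside $K(G_1)$, the fields $K(G)$ and $K(H)$ are the fixed fields of $(N/N\cap N')^{2g}$ and $(N'/N\cap N')^{2g}$. The map $f^*$ embeds $K(H)$ in $K(G)$ over $K(G^{\ad})$. Since $K(H)$ is Galois, we get $K(H)\subset K(G)$, and $f^*$ is an element $Z$ of the Galois group of $K(H)$. The inclusion means that $N\subset N'$, so $\bar\rho$ lifts to an isogeny $\rho:G\to H$. Thus $f(E)=\rho(\sigma^*E)\otimes Z$.

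\smallskip
\noindent\underline{Step 7: uniqueness.} If two triples induce $f$, then $\bar\rho_1(\sigma_1^*\E)\cong F\cong\bar\rho_2(\sigma_2^*\E)$. Lemma \ref{L:stable}(i) gives $\sigma_1=\sigma_2$. It also shows that $\V_x$ has no non-trivial automorphism as a Lie algebra bundle, so $\rho_1$ and $\rho_2$ are conjugate. Finally $Z_1=Z_2$, because $H^1(C',\Zc(H))$ acts faithfully on $K(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Condition \eqref{E:star} gives $n\geq4$, so $u\geq2$. As $\Mb$ has Picard number one, the non-constant morphism $f$ is finite. Hence $n'\geq n\geq n'-u'+2$, and $u'\geq2$.

Compose $h$ with a non-zero linear form on the summand $H^0(C,\omega^2)$ of $\A$. This gives a non-zero section of $\op{Sym}^2T\M$. As $\M$ is big in $\Mb$, it is a symmetric vector field on $\Mb$. By Theorem \ref{T:gap}, applied to the target, $f$ is surjective and is \'etale over $\M'$. Put
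$$U':=\M'\setminus f(\Mb\setminus\M),\qquad U:=f^{-1}(U').$$
These open subsets are big, and $U\to U'$ is finite and \'etale. Theorem \ref{T:etale} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:B}]
Part (i) holds because a tautological morphism relates spaces of the same dimension. In (ii) we have $n\geq n'$ and $u'\geq2$, so \eqref{E:star} holds. For (iii), an isogeny $G\to G$ is an automorphism, so tautological endomorphisms are invertible. The group law is obtained by composing them. The automorphisms of $\M$ are covered by Theorem \ref{T:etale}, with $U=U'=\M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:D}]
The variety $\mathcal{SU}_C(r,L)$ is normal and projective, of Picard number one \cite{DN}. It has a finite map $\nu$ of degree $r^{2g}$ onto a component $\Mb^\delta_{\op{PGL}_r}(C)$, and $\nu$ is \'etale over $\M^\delta_{\op{PGL}_r}(C)$. The hypothesis is \eqref{E:star} for $\op{PGL}_r$ and $\op{PGL}_{r'}$. So $u\geq2$, and the symmetric vector field used above pulls back to $\mathcal{SU}_C(r,L)$. If $f$ is non-constant, it is finite. By Theorem \ref{T:gap}, $\nu'\circ f$ is surjective, of degree at most $r'^{\,2g'}=\deg\nu'$. Hence $f$ is finite and birational onto a normal variety, so it is an isomorphism.
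\end{proof}

\section{Sharpness of the bound.}\label{S:sharp}

We finish with the examples announced in the introduction.

\begin{prop}
\begin{enumerate}[(i)]
\item Theorem \ref{T:A} becomes false if the constant $2$ in \eqref{E:star} is replaced by $1$.
\item Let $H$ be of type $B_r$ ($r\geq3$), $D_r$ ($r\geq4$) or $G_2$. There is an almost-simple group $G_0$ of dimension $p(H)-1$ and, for every curve $C$, a morphism $\Mb^0_{G_0}(C)\to\Mb^0_H(C)$ which is neither constant nor surjective. If $g=g'\geq3$, then \eqref{E:star} holds for every almost-simple group $G$ with $\dim G>\dim G_0$.
\item If $g'\geq(g-1)\dim G$, there are non-constant morphisms $\Mb^\delta_G(C)\to\Mb_{\op{SL}_2}(C')$, for all $G$, $C$ and $C'$.
\end{enumerate}
\end{prop}

\begin{proof}
\fbox{(i)} For $g=2$ we have $\Mb_{\op{SL}_2}(C)\cong\PP^3$, by \cite{NR1}. This variety has non-constant endomorphisms which are not invertible, and $3=p(\op{SL}_2)+1$.

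\noindent\fbox{(ii)} Let $G_0\subset H$ be the connected subgroup given by $\mathfrak{so}_{N-1}\subset\mathfrak{so}_N$, with $N\geq7$, or by $\mathfrak{sl}_3\subset\g_2$. Its codimension is $m(H)+1$. Extension of the structure group gives a morphism of moduli spaces, which is not surjective for dimension reasons. It is not constant: a stable $G_0$-bundle is sent to a polystable bundle with non-trivial adjoint bundle, while the trivial bundle is sent to the trivial bundle.

For $g=g'\geq3$, condition \eqref{E:star} is equivalent to $\dim G>p(H)$. So it remains to check that no simple Lie algebra has dimension $p(H)$. The dimensions of simple Lie algebras are triangular numbers, numbers of the form $k^2-1$, and $14,52,78,133,248$. The value $p(G_2)=9$ is not among them. In the orthogonal case $p(H)=\tau+1$, where $\tau=\binom{N-1}{2}\geq15$ is triangular. Then $\tau+1$ is not triangular, and none of $13,51,77,132,247$ is triangular. Finally, $8\tau+1$ is a square $j^2$, so $\tau+1=k^2-1$ would give $j^2=8k^2-15$. Reducing modulo $3$ shows that $3$ divides $j$ and $k$. Then $9$ divides $15$, which is absurd.

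\noindent\fbox{(iii)} Let $L$ be a line bundle of degree one on $C'$. The non-split extensions of $L$ by $L^{-1}$ are semistable. They define a non-constant, hence finite, morphism $\PP^{g'}=\PP H^1(C',L^{-2})\to\Mb_{\op{SL}_2}(C')$; see \cite{Be}. Every projective variety of dimension at most $g'$ has a finite morphism to $\PP^{g'}$, and we compose the two maps.
\end{proof}

When $\dim G>3$, there is no non-trivial homomorphism $G\to\op{SL}_2$. So the morphisms in (iii) do not come from the groups, and some bound on the dimension of the target is necessary in Theorem \ref{T:A}.

\end{document}
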